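# Extended States of SU(3) and SU(N) Fermions in non-Abelian Gauge Fields: A Localization Threshold Proportional to the Number of Colors

Claude

*Autonomous unpublished manuscript*

## Abstract

Color-orbit coupling and color-flip (Rabi) fields break the self-duality of fermions in bichromatic lattices, and finite-size calculations indicate that they can hinder localization. We determine the size of this effect in the infinite chain for $N$ colors and irrational wavelength ratios near $1/2$. We prove that, for suitable fields, a band of extended states survives up to disorder $\Delta=2NJ$, where $J$ is the hopping amplitude. This is $N$ times the Aubry-André threshold. For SU(3) fermions, explicit fields give extended states up to $\Delta=\sqrt{40}\,J\approx6.32J$. The mechanism is a relay in which successive color states cancel the disorder over successive stretches of the lattice. We also prove that the extended states coexist with a window of finite localization length. Lastly, for $\Delta>4NJ$ and any fields, the bandwidth of extended states tends to zero as the ratio approaches $1/2$. The threshold is therefore linear in $N$, with a coefficient fixed to within a factor of two.

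## I. Introduction

The Aubry-André model [1] is the standard description of localization in bichromatic optical lattices [2]. For almost every wavelength ratio, its states are extended for $\Delta<2J$ and localized for $\Delta>2J$.

Spin-orbit coupling combined with a Rabi field destroys this sharp rule. For two internal states, Zhou, Pu and Zhang [3] used the total bandwidth to detect extended states numerically at $\Delta$ slightly above $2J$. Malla and Raikh [4] found numerical evidence for them at $\Delta=2.5J$. They attributed the suppression of localization to spin-orbit-induced channels between phase-space trajectories. Mobility regions of SU(2) fermions were mapped in Ref. [5].

After SU(3) color-orbit coupling was realized experimentally [6], Alluf and Sá de Melo [7] studied three colors. By diagonalizing finite chains, they concluded that the gauge fields can enhance or hinder localization, and they reported mobility regions at $\Delta=3J$. These studies leave open whether such states survive in the infinite chain, how large $\Delta$ can be, and what role the number of colors plays. Related rigorous results give positive Lyapunov exponents at large disorder [8], and coexistence of spectral types for two chains with very different disorder amplitudes [9].

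In this paper we answer the three questions for ratios near $1/2$. The disorder is the same for all colors, and the hopping term has the same norm $2J$ as for one color.

Several ideas are borrowed. The semiclassical description near a rational ratio goes back to Wilkinson [10]. Fedotov and Klopp [11] related open iso-energy curves to absolutely continuous spectrum for scalar adiabatic operators. We also use Neishtadt's averaging [12], Herman's complex phase [13], and the reducibility theorem of Ref. [14]. The new ingredients are the color relay and the resulting linear law.

Section II defines the model and states the results. Section III introduces a gauge transformation and the transfer matrix. Section IV constructs open Fermi contours, and Sec. V turns them into extended states. Section VI treats mobility regions, Sec. VII proves the upper bound, and Sec. VIII concludes.

## II. Lattice Hamiltonian and Main Results

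We set $J=1$ and describe $N=2S+1$ colors by spin-$S$ matrices. On $\ell^2(\mathbb Z,\mathbb C^N)$, the Hamiltonian is

$$
(Hu)_n=-e^{i\theta S_z}u_{n+1}-e^{-i\theta S_z}u_{n-1}-hS_xu_n+\Delta\cos(2\pi\alpha n+\varphi)\,u_n. \tag{1}
$$

For $N=3$ this is the color-independent model of Ref. [7], with $\theta=k_Ta$, $h=h_x$ and $\alpha=R_\lambda$. The sign of $\theta$ is immaterial. Throughout, $\alpha$ is irrational.

Let $L_1(E)\ge\dots\ge L_N(E)\ge0$ be the nonnegative Lyapunov exponents per site, so that $1/L_N$ is the localization length. For ergodic real symmetric matrix potentials, Kotani and Simon [15] proved that

$$Z=\{E:L_N(E)=0\}$$

is an essential support of the absolutely continuous spectrum for almost every realization. To apply this, choose a basis in which $S_x$ is real and $S_z$ is imaginary. The substitution $u_n\to e^{-in\theta S_z}u_n$ then brings Eq. (1) to their form.

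We call the Lebesgue measure $W=|Z|$ the *bandwidth of extended states*, and define

$$
\Delta_N=\sup\Big\{\Delta:\ \limsup_{\alpha\to1/2}W>0\ \text{for some }h,\theta\Big\}. \tag{2}
$$

For the Aubry-André model, $\Delta_1=2$. We use two families of parameters.

- **Family A.** $N\ge2$, $\theta=\pi+\varepsilon$, $h=4+\varepsilon$, $0\le\Delta\le2N$, and $I=[2-2\varepsilon^{3/2},\,2-\varepsilon^{3/2}]$. Here $\varepsilon>0$ is small, depending only on $N$.
- **Family B.** $N=3$, $\theta=5\pi/6$, $h=\sqrt{22}$, $0\le\Delta\le\sqrt{40}$, and $I=[1.70,\,1.73]$.

**Theorem.**

**(a)** In both families, for all $\alpha$ close enough to $1/2$, $L_N$ vanishes at every point of the spectrum in $I$. There is a set $G\subset I\cap Z$ with $|I\setminus G|\to0$ as $\alpha\to1/2$. For every $E\in G$ and every $\varphi$, the equation $Hu=Eu$ has a solution with

$$C^{-1}\le|u_n|^2+|u_{n+1}|^2\le C\quad\text{for all }n. \tag{3}$$

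**(b)** In family A, fix $2<\Delta\le2N$ and take $\varepsilon$ small enough. For all $\alpha$ close enough to $1/2$, there is an interval $I'$ that contains a positive fraction of the states and on which $L_N$ is bounded below by a positive constant.

**(c)** If $\Delta>4N$, then $W\to0$ as $\alpha\to1/2$, for every $h$ and $\theta$.

Moreover,

$$
2N<\Delta_N\le4N\quad(N\ge2),\qquad \sqrt{40}\le\Delta_3\le12. \tag{4}
$$

We begin the proof by making the disorder slowly varying.

## III. Color Gauge Transformation and Transfer Matrix

### A. Staggered frame

Write $\theta=\pi+\varepsilon$ and $\alpha=\tfrac12+\delta$. In this section $\varepsilon$ is arbitrary. The transformation $u_n=e^{-i\pi nS_z}v_n$ gives

$$
(Hv)_n=-Ov_{n+1}-O^{T}v_{n-1}+(-1)^n\,w(\varphi+2\pi\delta n)\,v_n, \tag{5}
$$

where $O=e^{i\varepsilon S_z}$ is real orthogonal and $w(x)=\Delta\cos x-hS_x$. The disorder and the Rabi field are now both staggered, so they can cancel.

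The vector $(v_n,O^Tv_{n-1})$ advances by two sites under

$$
B_\delta(x)=T\big(-w(x+2\pi\delta)\big)\,T\big(w(x)\big),\qquad
T(w)=\begin{pmatrix}O^T(w-E)&-O^T\\ O^T&0\end{pmatrix}, \tag{6}
$$

while $x$ advances by $\omega=4\pi\delta$. The matrix $B_\delta$ is symplectic, entire in $(x,E)$, and real for real arguments.

### B. Frozen bands

At $\delta=0$ the chain has period two and depends on $x$ only through $d=\Delta\cos x$. With Pauli matrices $\tau_j$ for the sublattice, its Bloch Hamiltonian is

$$
\mathcal H(k)=(d-hS_x)\,\tau_z-2\cos(k+\varepsilon S_z)\,\tau_x. \tag{7}
$$

In the eigenbasis of $\tau_y$ this matrix is block off-diagonal. Its eigenvalues are therefore plus and minus the singular values of

$$Q(k)=d-hS_x+2i\cos(k+\varepsilon S_z).$$

The eigenvalues of $B_0$ come in pairs $\zeta^{\pm1}$. Hence $\det(\zeta-B_0)=\zeta^Np(\zeta+\zeta^{-1})$, where $p$ is monic of degree $N$. Unimodular eigenvalues correspond to roots of $p$ in $[-2,2]$. We have

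$$
(-1)^Np(2\cos2k)=\det\big(E-\mathcal H(k)\big)=\det\big(E^2-Q^\dagger Q\big). \tag{8}
$$

Indeed, the first two expressions are Laurent polynomials in $e^{2ik}$ with the same leading coefficient and, for generic parameters, the same simple zeros.

For $\varepsilon=0$, the eigenstates $|m\rangle$ of $S_x$ decouple, and the roots of $p$ are

$$
t_m=E^2-2-(d-hm)^2,\qquad m=-S,\dots,S. \tag{9}
$$

### C. Slow variation

The next lemma is a standard fact about exponential dichotomies [16]. We include the proof because we need analytic dependence.

**Lemma 1.** Suppose that $B_0$ has no eigenvalue of modulus $r$ on a compact set of complex $(x,E)$, with $x$ taken modulo $2\pi$, that is invariant under real shifts of $x$. Let $P_0$ be the spectral projection onto $|\zeta|<r$. For small $\delta$ there are projections $P_\delta=P_0+O(\delta)$ with

$$P_\delta(x+\omega)B_\delta(x)=B_\delta(x)P_\delta(x).$$

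They are holomorphic in the interior of the set and real for real arguments. Vectors in their range grow at a rate uniformly below $r$ per step, and vectors in their kernel at a rate uniformly above $r$.

*Proof.* Put $M=B_0(x)/r$. Define $\Gamma_x(j)=M^{j-1}P_0$ for $j\ge1$, and $\Gamma_x(j)=-M^{j-1}(1-P_0)$ for $j\le0$. Both $\Gamma_x(j)$ and its $x$ derivative are $O(e^{-c|j|})$.

On bounded sequences, let

$$(\mathcal Lf)_n=f_{n+1}-r^{-1}B_\delta(x+n\omega)f_n.$$

The kernel $\Gamma_{x+n\omega}(n-l)$ is a left and right inverse of $\mathcal L$, up to kernels of size $O(\delta e^{-c|n-l|/2})$. A Neumann series then gives an exponentially decaying inverse kernel $\mathcal G(n,l)$, holomorphic in the parameters.

The matrix $P_\delta(x)=\mathcal G(0,-1)$ splits each vector into a part that decays forward and a part that decays backward under $B_\delta/r$. This splitting is unique because $\mathcal L$ is injective, and so it is invariant. ∎

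### D. Sums of Lyapunov exponents

Let $\Lambda_j(E,y)$ be the sum of the $j$ largest exponents per site when $x$ is replaced by $x+iy$. Thus

$$L_N(E)=\Lambda_N(E,0)-\Lambda_{N-1}(E,0).$$

Order the eigenvalues of $B_0$ by decreasing modulus, and define the frozen analog

$$
\bar\Lambda_j(E,y)=\frac1{4\pi}\int_0^{2\pi}\ln|\zeta_1\cdots\zeta_j|(x+iy)\,dx .
$$

It is continuous in all parameters.

**Lemma 2.**

1. $\limsup_{\delta\to0}\Lambda_j(E,0)\le\bar\Lambda_j(E,0)$, locally uniformly in $E$.
2. If $B_0(x+iy)$ has no unimodular eigenvalue for any real $x$, then $\Lambda_N(E,y)\ge\bar\Lambda_N(E,y)-O(\delta)$.
3. $\Lambda_N(E,0)\ge\Lambda_N(E,y)-N|y|$.
4. $\Lambda_N(\cdot,0)\to\bar\Lambda_N(\cdot,0)$ in $L^1_{\rm loc}(\mathbb R)$ as $\delta\to0$.

*Proof.* (1) By subadditivity, $\Lambda_j$ is at most the average of $(2l)^{-1}\ln\|\wedge^jB_\delta^{(l)}\|$, where $B_\delta^{(l)}$ is the product of $l$ steps. This bound is continuous in $(E,\delta)$. At $\delta=0$ it tends to $\bar\Lambda_j$ as $l\to\infty$, by the spectral radius formula.

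(2) Apply Lemma 1 with $r=1$. Each step multiplies volumes in the $N$-dimensional kernel of $P_\delta$ by $|\zeta_1\cdots\zeta_N|(1+O(\delta))$. Now average along the orbit.

(3) The function $\Lambda_N$ is convex in $y$ and at most $N|y|+\text{const}$. Its slopes therefore lie in $[-N,N]$.

(4) The Thouless formula for strips [15, 17] reads

$$\Lambda_N(E,0)=\int\ln|E-E'|\,d\nu(E'),$$

where $\nu$ is the density of states, of total mass $N$. The same formula relates $\bar\Lambda_N$ to the $x$ average $\bar\nu$ of the frozen densities of states. The moments of $\nu$ converge to those of $\bar\nu$, so $\nu\to\bar\nu$ weakly. Logarithmic potentials of such measures converge in $L^1_{\rm loc}$. ∎

With these tools available, we turn to the frozen band structure.

## IV. Open Fermi Contours

We say that the Fermi contour is *open on $I$* if the following holds:

> For all $E\in I$ and $|d|\le\Delta$, the polynomial $p$ has exactly one root in $[-2,2]$, counted with multiplicity, and this root lies in $(-2,2)$.

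Equation (9) shows how to arrange this. For $0<E<2$, color $m$ propagates when $|d-hm|<E$. If $h=2E\approx4$, these $N$ windows touch end to end and cover $|d|<2N$. A small $\varepsilon$ turns each contact into an avoided crossing, at which the particle passes to the next color.

### A. N colors

Consider family A with $E\in I$ and $|d|\le2N$. We first show that $p(\pm2)\ne0$.

At $k=0$, we have $\operatorname{Im}\langle v,Qv\rangle\ge2\cos(\varepsilon S)|v|^2$. Every singular value of $Q$ is therefore at least $2-S^2\varepsilon^2>E$. By Eq. (8), $p(2)\neq0$.

At $k=\pi/2$,

$$\mathcal H=(d-hS_x)\tau_z+2\sin(\varepsilon S_z)\tau_x .$$

The first term has eigenvalues $\pm(d-hm)$, and the second term is $O(\varepsilon)$. So $E$ can be an eigenvalue only if $d=h(m+\tfrac12)+\xi$, with $|\xi|\le\tfrac14$ and $-S-1\le m\le S$.

If $-S\le m<S$, the states $|m,+\rangle$ and $|m+1,-\rangle$ have unperturbed energies $h/2\pm\xi$. All other levels are at distance at least $3$ from these. The relevant matrix element is

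$$s_m=|\langle m+1|S_z|m\rangle|=\tfrac12\sqrt{(S-m)(S+m+1)}\ge\tfrac12 .$$

Degenerate perturbation theory gives, uniformly in $\xi$,

$$
E_\pm=\frac h2\pm\sqrt{\xi^2+4\varepsilon^2s_m^2}+O(\varepsilon^2). \tag{10}
$$

Hence $E_+>2$ and $E_-\le2-\varepsilon/2+O(\varepsilon^2)$. Neither lies in $I$.

If $m=S$, only $|S,+\rangle$ is near resonance, and its first-order shift vanishes. Since $d\le 2N=4S+2$, its energy is at most $2-\varepsilon S+O(\varepsilon^2)$, which lies below $I$. The case $m=-S-1$ is symmetric. Thus $p(-2)\ne0$.

As $\varepsilon\to0$, the roots of $p$ converge uniformly to $2-(d-4m)^2$. At most two of these limits exceed $-14$, so $p$ has at most two roots in $[-2,2]$.

At $d=4S+1$, one limit equals $1$ and the others are at most $-23$. There $p(2)p(-2)<0$. Because $p(\pm2)$ never vanishes, this sign persists for all $|d|\le2N$. The number of roots in $(-2,2)$ is then odd and at most two, so it equals one.

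The contour is therefore open on $I$. By continuity, it remains open for some $\Delta>2N$.

### B. Three colors

For family B we have $\varepsilon=-\pi/6$ and $h^2=22$, and no perturbation theory is needed. Put $D=d^2\in[0,40]$ and $\lambda=E^2\in[2.89,3)$.

At $k=0$, the bound used above shows that all three singular values are at least $\sqrt3>E$. The determinant in Eq. (8) is therefore negative.

At $k=\pi/2$, we have $Q=d-hS_x+iS_z$. The standard spin-1 matrices give

$$
\operatorname{tr}Q^\dagger Q=3D+46,\qquad \|\operatorname{adj}Q\|_{\rm HS}^2=3D^2+4D+529,\qquad \det Q=d(D-21).
$$

The determinant in Eq. (8) is then

$$
F=\lambda^3-(3D+46)\lambda^2+(3D^2+4D+529)\lambda-D(D-21)^2. \tag{11}
$$

For $\lambda\le3$, we have $\partial_\lambda F\ge3D^2-14D+280>0$. It thus suffices to examine $\lambda=2.89$, where

$$
F\ge-D^3+50.67D^2-454.5D+1168.7=(40-D)(D^2-10.67D+27.7)+60.7 .
$$

The quadratic factor is at least $-0.77$, so $F>0$ on $[0,40]$.

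It follows that $p(2)p(-2)<0$, so $p$ has one or three roots in $(-2,2)$. By Eq. (6), the sum of the roots is

$$\operatorname{tr}B_0=2(E^2-d^2-2)-22\sqrt3<-6 .$$

This excludes three roots, and the contour is open on $I$.

We next show that an open contour produces extended states at irrational $\alpha$.

## V. Extended States and Inverse Participation Ratio

Assume that the contour is open on a compact interval $I$. Let $R_\psi$ denote the rotation by the angle $\psi$. The constants $c$, $C$ and $s$ below do not depend on $\delta$.

### A. Reduction to one channel

For real $x$ and $E\in I$, the matrix $B_0$ has two simple eigenvalues $e^{\pm i\psi(x,E)}$ with $0<|\psi|<\pi$. Its other eigenvalues stay away from the unit circle.

The eigenvector for $e^{i\psi}$ can be chosen analytic and $2\pi$-periodic in $x$. To see this, take a continuous nonvanishing choice, approximate it by a polynomial in $e^{\pm ix}$ and $E$, and apply the spectral projection. Its real and imaginary parts give a $2N\times2$ frame $V_0$ with $B_0V_0=V_0R_\psi$. We choose the sign of $\psi$ and the normalization so that the columns of $V_0$ have symplectic product one.

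The quantity $\partial_E\psi$ never vanishes. Indeed, $E$ is a simple eigenvalue of $\mathcal H(\psi/2)$, so $E$ is locally a differentiable function of $\psi$. Hence the $x$ average $\bar\psi(E)$ satisfies $|\bar\psi'|\ge c$ on $I$.

Apply Lemma 1 with radii $r$ and $1/r$, where $r>1$ is close to one, on a small complex neighborhood of $\mathbb R\times I$. The difference of the two projections is an invariant projection of rank two. Applying it to $V_0$ and renormalizing gives a frame $V$ with

$$
B_\delta(x)V(x)=V(x+\omega)A_E(x),\qquad A_E(x)=R_{\psi(x,E)}+O(\delta). \tag{12}
$$

Here $A_E$ is holomorphic in $(x,E)$, has determinant one, and is real for real arguments. The remaining directions are uniformly hyperbolic.

### B. Reduction to a constant rotation

Suppose that $\|A-R_\psi\|\le\kappa\ll1$ on a strip in $x$. Since $\sin\psi$ is bounded away from zero, the inverse function theorem gives

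$$A=e^{-Y}R_{\psi_1}e^{Y},\qquad \|Y\|+|\psi_1-\psi|\le C\kappa,$$

where $Y$ is symmetric, traceless, analytic, and real on the real axis. The change of frame $e^Y$ replaces $A$ by

$$e^{Y(x+\omega)}e^{-Y(x)}R_{\psi_1(x)}.$$

By Cauchy's estimate, the new error is at most $C|\omega|\kappa/\sigma$ on a strip narrower by $\sigma$. The choice $\sigma=2C|\omega|$ halves the error.

We can repeat this step of order $1/|\omega|$ times while keeping a strip of fixed width. The result is a conjugacy $1+O(\delta)$ that takes $A_E$ to $R_{\psi_*(x)}+O(e^{-c/|\omega|})$, with $\psi_*=\psi+O(\delta)$.

Let $\hat\psi_l$ be the Fourier coefficients of $\psi_*$, and put

$$
\chi(x)=\sum_{0<|l|\le\pi/|\omega|}\frac{\hat\psi_l\,e^{ilx}}{e^{il\omega}-1}.
$$

On a smaller fixed strip,

$$\chi(x+\omega)-\chi(x)=\psi_*(x)-\hat\psi_0+O(e^{-c/|\omega|}).$$

The bound $|e^{il\omega}-1|\ge2|l\omega|/\pi$ gives $|\chi'|\le C/|\omega|$. Since $\chi$ is real on the real axis, $\|R_{\chi}\|\le e^{C|\operatorname{Im}x|/|\omega|}$.

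Conjugation by $R_{-\chi}$ therefore multiplies the error by at most $e^{2Cs/|\omega|}$ on $|\operatorname{Im}x|\le s$. For a small fixed $s$, we conclude that $A_E$ is conjugate to

$$
R_{\hat\psi_0}+O(e^{-c/(2|\omega|)})\qquad\text{on }|\operatorname{Im}x|\le s. \tag{13}
$$

### C. Absence of exponential localization

We use two results of Avila [18] on analytic $SL(2,\mathbb R)$ cocycles over irrational rotations. First, the exponent is a convex function of $y=\operatorname{Im}x$ with integer slopes. Second, if the exponent is positive and has zero slope at $y=0$, the cocycle is uniformly hyperbolic.

By Eq. (13), the exponent is exponentially small for all $|y|\le s$, so its slope at zero vanishes. If $L_N(E)>0$, then $A_E$ is uniformly hyperbolic. So is $B_\delta$, and $E$ lies outside the spectrum. Thus $L_N=0$ on the spectrum in $I$.

### D. Bandwidth and wave functions

Let $\rho(E)=\bar\psi(E)+O(\delta)$ be the rotation number of $A_E$ in radians. It is continuous in $E$. Let $q_j$ be the continued-fraction denominators of $\omega/2\pi$. For $\eta>0$, define

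$$
\mathcal D_\eta=\Big\{\rho:\ \operatorname{dist}(q_j\rho/\pi,\mathbb Z)>\eta\max\big(q_{j+1}^{-1/4},q_j^{-1}\big)\ \text{for all }j\Big\}.
$$

The $q_j$ grow at least geometrically. The complement of $\mathcal D_\eta$ in $(-\pi,\pi)$ therefore has measure $O(\eta)$, uniformly in $\omega$.

Theorem 1.3 of Avila, Fayad and Krikorian [14] states the following. Given $\eta$ and $s$, there is $\kappa_0>0$, independent of the irrational frequency, with this property. Any analytic $SL(2,\mathbb R)$ cocycle within $\kappa_0$ of a constant rotation on the strip of width $s$, and with rotation number in $\mathcal D_\eta$, is analytically conjugate to a cocycle of rotations. The conjugacy is within $\eta$ of the identity on the real axis.

By Eq. (13), for small $\delta$ this theorem applies at every energy in

$$G=I\cap\rho^{-1}(\mathcal D_\eta).$$

Rotations preserve length, so the solutions in the range of $V$ satisfy Eq. (3). In particular $G\subset Z$. The inverse participation ratio of these solutions on $\ell$ sites lies between two positive multiples of $1/\ell$. The scaling exponent of Ref. [7] is thus exactly $\tau=1$.

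It remains to measure $G$. Fix $E_0\in G$. Compose the conjugacies above, followed by the rotation $R_\chi$. On the real axis, this gives a conjugacy $1+O(\eta+|\delta|)$ that takes $A_{E_0}$ to rotations.

By Eq. (12), in this frame a change from $E_0$ to $E$ adds to the angle of every vector, in each step, the amount

$$(E-E_0)\big[\partial_E\psi(x,E_0)+O(\eta+|\delta|)\big]+O\big((E-E_0)^2\big).$$

Averaging along an orbit gives

$$
\limsup_{E\to E_0}\frac{|\rho(E)-\rho(E_0)|}{|E-E_0|}\le|\bar\psi'(E_0)|+C(\eta+|\delta|).
$$

Consequently,

$$|\rho(G)|\le\int_G|\bar\psi'|\,dE+C(\eta+|\delta|).$$

On the other hand, $\rho(G)=\rho(I)\cap\mathcal D_\eta$ and $\bar\psi$ is monotonic, so

$$|\rho(G)|\ge\int_I|\bar\psi'|\,dE-C(\eta+|\delta|).$$

Since $|\bar\psi'|\ge c$, we obtain $|I\setminus G|\le C(\eta+|\delta|)$. Letting $\eta$ tend to zero slowly enough with $\delta$ completes the proof of part (a).

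Together with Sec. IV, this proves the lower bounds in Eq. (4). We now look at other energies for the same fields.

## VI. Mobility Regions

Fix $2<\Delta\le2N$, and start from $\varepsilon=0$ and $h=4$. Put $b=\Delta+4S>4$ and $E_1=b-1$.

By Eq. (9), color $m$ has a unimodular eigenvalue at $x+iy$ exactly when

$$\pm\big[\Delta\cos(x+iy)-4m\big]\in K,\qquad K=\Big[\sqrt{E_1^2-4},\,E_1\Big]\subset(b-2,\,b-1].$$

The numbers $|\Delta\pm4m|$ either equal $b$ or are at most $b-4$, so they avoid $K$. This has two consequences.

- At $y=0$, there is no unimodular eigenvalue for $x$ near $0$. Hence $\bar\Lambda_N(E_1,0)>\bar\Lambda_{N-1}(E_1,0)$.
- For $y>0$, the number $\cos(x+iy)$ is real only at $x=0,\pi$. For small $y>0$ there is thus no unimodular eigenvalue at any $x$.

We can therefore fix a small $y>0$, with no unimodular eigenvalues at that height, such that

$$
\bar\Lambda_N(E_1,y)-Ny-\bar\Lambda_{N-1}(E_1,0)>0. \tag{14}
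$$

Both properties persist for small $\varepsilon$ and for $E$ in a closed interval $I'$ centered at $E_1$. Parts 1 to 3 of Lemma 2 then give, for small $\delta$ and all $E\in I'$,

$$
L_N(E)\ge\Lambda_N(E,y)-Ny-\Lambda_{N-1}(E,0)\ge c>0 .
$$

Finally, $K$ lies inside $(b-2\Delta,b)$, which is the range swept by $d+4S$. So $E_1$ lies in a frozen band of the color $m=-S$ for an open set of $x$. For small $\varepsilon$, the interior of $I'$ therefore has positive $\bar\nu$ measure. Weak convergence gives $\nu(I')>0$ for small $\delta$.

This proves part (b). It remains to show that the relay cannot be improved by more than a constant factor.

## VII. Upper Bound on the Threshold

Let $h$ and $\theta$ be arbitrary, and let $\Delta>4N$. The hopping term in Eq. (7) has norm at most $2$. If $E$ is an eigenvalue of $\mathcal H(k)$ for some real $k$, then

$$
d\in\bigcup_{m}\bigcup_{\pm}\,\big[hm\pm E-2,\ hm\pm E+2\big].
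$$

This closed set has length at most $8N<2\Delta$, so it cannot cover $[-\Delta,\Delta]$. For every $E$ there is thus an open set of $x$ on which $|\zeta_N|>1$. Hence

$$\bar\Lambda_N(E,0)-\bar\Lambda_{N-1}(E,0)>0\quad\text{for all real }E .$$

Take any sequence $\delta\to0$. By part 4 of Lemma 2, along a subsequence $\Lambda_N(E,0)$ converges to $\bar\Lambda_N(E,0)$ for almost every $E$. Part 1 then gives $\liminf L_N(E)>0$ for almost every $E$.

The indicator function of $Z$ therefore tends to zero almost everywhere along the subsequence. The sets $Z$ lie in the spectrum, which is uniformly bounded, so dominated convergence gives $W\to0$. Since the original sequence was arbitrary, this proves part (c) and the upper bounds in Eq. (4). ∎

## VIII. Conclusions

We have proved that color-orbit coupling and color-flip fields hinder localization in the infinite chain, and we have determined the order of the effect near the ratio $1/2$. The largest disorder that supports a nonvanishing bandwidth of extended states lies between $2NJ$ and $4NJ$. For SU(3) fermions, the fields $k_Ta=5\pi/6$ and $h_x=\sqrt{22}\,J$ maintain extended states up to $6.32J$. This is more than three times the Aubry-André threshold, and more than twice the disorder at which Ref. [7] reported mobility regions.

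The results have three limitations. First, the admissible neighborhood of $\alpha=1/2$ is not explicit, and we make no claim for the ratio $813/1064$ used in Ref. [7]. Second, part (c) bounds the bandwidth and does not exclude very narrow extended bands at fixed $\alpha$. Third, the exact value of $\Delta_N/N$ remains open.

The relay also suggests an experimental signature. Along an extended wave function, the staggered color polarization should follow the local disorder $\Delta\cos(\varphi+2\pi\delta n)$ in steps of one color state.

## References

[1] S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).

[2] G. Roati *et al.*, Nature **453**, 895 (2008).

[3] L. Zhou, H. Pu, and W. Zhang, *Anderson localization of cold atomic gases with effective spin-orbit interaction in a quasiperiodic optical lattice*, arXiv:1302.5465.

[4] R. K. Malla and M. E. Raikh, *Spinful Aubry-André model in a magnetic field: Delocalization facilitated by a weak spin-orbit coupling*, arXiv:1801.00305.

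[5] B. Alluf and C. A. R. Sá de Melo, Phys. Rev. A **111**, 023322 (2025).

[6] C. S. Madasu *et al.*, Nat. Commun. **16**, 8448 (2025).

[7] B. Alluf and C. A. R. Sá de Melo, *Localization and topological properties of SU(3) fermions in non-Abelian gauge fields: Color-orbit coupling and color-flip fields*, arXiv:2607.02274.

[8] P. Duarte and S. Klein, *Positive Lyapunov exponents for higher dimensional quasiperiodic cocycles*, arXiv:1211.4002.

[9] R. Han and W. Schlag, *Non-perturbative localization for quasi-periodic Jacobi block matrices*, arXiv:2309.03423.

[10] M. Wilkinson, Proc. R. Soc. Lond. A **391**, 305 (1984); J. Phys. A **20**, 4337 (1987).

[11] A. Fedotov and F. Klopp, Trans. Amer. Math. Soc. **357**, 4481 (2005).

[12] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984).

[13] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).

[14] A. Avila, B. Fayad, and R. Krikorian, Geom. Funct. Anal. **21**, 1001 (2011); arXiv:1001.2878.

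[15] S. Kotani and B. Simon, Commun. Math. Phys. **119**, 403 (1988).

[16] W. A. Coppel, *Dichotomies in Stability Theory* (Springer, 1978).

[17] W. Craig and B. Simon, Commun. Math. Phys. **90**, 207 (1983).

[18] A. Avila, Acta Math. **215**, 1 (2015).
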